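\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Ft}[1]{\mathcal F_{\lfloor #1 n\rfloor}}
\newcommand{\Y}{\overline Y}

\title{On the approximation of multistopping problems\\ for dependent sequences and cluster limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite sequence of dependent observations may be stopped $m$ times, and the reward is the best value selected. Faller and R\"uschendorf gave sufficient conditions for approximating this problem by the $m$-stopping of a Poisson process. We give conditions that are necessary and sufficient, and prove that the optimal stopping times converge without any independence assumption. When large observations form clusters, the Poisson approximation can fail. We determine the exact range of limit values compatible with given extremes, and prove an approximation theorem for cluster limits, in which the stopping curves solve $m$ equations of first order. For stochastic recurrence equations the one-stop value and an asymptotically optimal rule are obtained in closed form.
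\end{abstract}

\section{Introduction}

Let $X^n_1,\dots,X^n_n$ be normalized observations that are revealed one at a time. The $m$-stopping problem asks for stopping times $T_1<\dots<T_m$ that maximize
\begin{equation}\label{problem}
E[X^n_{T_1}\vee\dots\vee X^n_{T_m}].
\end{equation}
Faller and R\"uschendorf (2011b), referred to as FR below, solve it approximately when
\begin{equation}\label{pp}
N_n=\sum_{i=1}^n\delta_{(i/n,X^n_i)}\stackrel d\to N
\end{equation}
for a Poisson process $N$. Their Theorem 5.2 also assumes asymptotic independence (A), uniform integrability of the maxima (U), and a condition (L$^m$) on the lower tail. It shows that the optimal stopping curves converge to those of $N$. Convergence of the optimal stopping times is obtained only for independent observations, and Remark 5.3 of FR describes the obstacle in the dependent case. The extension to cluster limits is proposed in their introduction.

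Our aim is to treat both questions and to find the exact scope of the Poisson approximation. We show that the curves of an arbitrary adapted array converge in $L^1$ to the Poisson curves, for all $m$, if and only if three conditions hold. These are (A), uniform integrability of the stopped observations, and the validity of \eqref{pp} after an \emph{adapted thinning}. The last condition says that the top of each cluster can be recognized when it occurs. If it fails, the limit depends on how the clusters unfold, and a stopping problem inside the cluster enters the equations for the curves.

Multiple stopping goes back to Haggstrom (1967), and extreme value asymptotics for one stop were given by Kennedy and Kertz (1991). The approximation by a limiting Poisson problem was developed for $m=1$ by K\"uhne and R\"uschendorf (2000, 2003a) and Faller and R\"uschendorf (2011a). For independent observations it was extended to best choice and sum payoffs by Faller and R\"uschendorf (2012, 2013). The closest work on clusters is K\"uhne and R\"uschendorf (2003b). They treat $m=1$, in detail for moving averages, by combining the curve of a hidden Poisson process with a prediction of the maximal point of the cluster. Here $m$ is arbitrary and the maximal point need not be predictable. Our proof of the convergence of stopping times uses the familiar device of taking weak limits in an enlarged filtration; see Baxter and Chacon (1977) and Coquet and Toldo (2007).

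Section 2 collects the recursions for finite sequences. Section 3 proves a uniqueness property of the optimal rule in the Poisson model. The characterization and the convergence of stopping times are in Section 4 (Theorem \ref{main}). Section 5 gives the sharp bounds that hold without thinning (Theorem \ref{range}), and Section 6 treats cluster limits (Theorem \ref{cluster}). The conditions of that theorem are sufficient; we do not claim their necessity. Section 7 applies it to stochastic recurrence equations.

\section{$m$-stopping rules for finite sequences}

For each $n$, let $X_1^n,\dots,X_n^n$ be real random variables with integrable positive parts, adapted to an arbitrary filtration $(\F^n_i)_{0\le i\le n}$. We usually omit the superscript $n$.

An \emph{$m$-rule after $k$} consists of stopping times $T_1\le\dots\le T_m$ with values in $\{k+1,\dots,n,\infty\}$, the finite ones being distinct. Put $X_\infty=-\infty$. With guarantee value $x$ the reward is $R=x\vee X_{T_1}\vee\dots\vee X_{T_m}$. Allowing unused stops does not change the value in \eqref{problem}, since the $m$ distinct times $T_\ell\wedge(n-m+\ell)$ include all finite $T_\ell$. A rule is \emph{proper} if each of its stops strictly improves the current guarantee, that is, the maximum of $x$ and the values already selected. Deleting the other stops does not change $R$.

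The optimal conditional reward after $k$ is $W^m_k(x)$, where
\[
W^0_i(x)=W^m_n(x)=x,\qquad
W^m_{i-1}(x)=E[W^{m-1}_i(x\vee X_i)\vee W^m_i(x)\mid\F_{i-1}].
\]
This is the usual backward induction; compare Section 2 of FR. We take versions that are nondecreasing in $m$ and $x$ and 1-Lipschitz in real $x$. With $\ell\ge1$ stops left and current guarantee $x'$, \emph{the optimal rule} stops at $i$ if $W_i^{\ell-1}(x'\vee X_i)>W_i^\ell(x')$. It is proper. The optimal stopping curves are
\[
u^m_n(t,x)=W^m_{\lfloor tn\rfloor}(x).
\]

For real $x$ put $\Delta^m_i(x)=W^{m-1}_i(x\vee X_i)-W^m_i(x)$. Then $\Delta_i^m(x)\le(X_i-x)^+$, and the recursion gives
\begin{equation}\label{sum}
W^m_k(x)=x+E\Bigl[\sum_{i>k}\Delta^m_i(x)^+\Bigm|\F_k\Bigr].
\end{equation}
Given a rule, let $\Delta_i$ be $\Delta_i^\ell(x')$ evaluated in its current state, as long as $\ell\ge1$. The rule \emph{errs} at $i$ if it stops with $\Delta_i<0$ or continues with $\Delta_i>0$. Telescoping the recursion along the rule yields
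\begin{equation}\label{regret}
EW^m_k(x)-ER=E\sum_{i>k}|\Delta_i|\,1\{\text{the rule errs at }i\}.
\end{equation}

\section{Uniqueness in the $m$-stopping of Poisson processes}

Let $c\in[-\infty,\infty)$, and let $N=\sum_k\delta_{(\tau_k,Y_k)}$ be a Poisson process on $[0,1]\times(c,\infty)$ with intensity $\mu(dt,dy)=g(t,y)\,dt\,dy$. Let $\Y_s$ be the height of the point at time $s$, or $c$ if there is none, and put $M(s,t]=\sup_{s<r\le t}\Y_r$. Let $u^m(t,x)$ be the optimal reward for $m$ stops of $N$ after $t$ with guarantee $x\ge c$, and $u^0(t,x)=x$. In Sections 3--5 we make the boundedness and separation assumptions of FR:
\[
\text{(B)}\quad\int(y-a)^+\,d\mu<\infty\ \text{ for all }a>c,
\qquad\qquad
\text{(S)}\quad u^1(t,c)>c\ \text{ for }t<1.
\]
Define $d^j(s,y,x)=u^{j-1}(s,x\vee y)-u^j(s,x)$. Starting from $T^*_0=t$, define $T^*_\ell=T^{*m}_\ell(t,x)$ by
\[
T^*_\ell=\inf\{\tau_k>T^*_{\ell-1}:
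d^{m-\ell+1}(\tau_k,Y_k,x\vee\Y_{T^*_1}\vee\dots\vee\Y_{T^*_{\ell-1}})>0\},
\qquad\inf\varnothing=1.
\]
We use the following facts from Proposition 3.1 and Theorem 3.3(a),(b) of FR. The function $u^m$ is continuous on $[0,1]\times[c,\infty)$. The times $T^*_\ell$ are optimal, and
$u^m(t,x)=Eu^{m-1}(T_1^*,x\vee\Y_{T_1^*})$. Finally,
\begin{equation}\label{strict}
u^m(t,x)>u^{m-1}(t,x)\quad\text{if }\mu((t,1]\times(x,\infty))>0,
\text{ in particular if }x=c,\ t<1.
\end{equation}

For $x>c$ only finitely many points exceed $x$. Conditioning on the first of them gives the optimality equation
\begin{equation}\label{poisson}
u^m(t,x)=x+\int_{s>t}d^m(s,y,x)^+\,\mu(ds,dy).
\end{equation}
Accepting the first $m$ of them shows that $u^m(t,x)\uparrow u^\infty(t,x):=E[x\vee M(t,1]]$. Since $P(M(t,1]\le x)>0$, all these functions are strictly increasing in $x$.

For fixed $t$ and $x$, the following hold almost surely.
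\begin{itemize}
\item[(G1)] The points have distinct times and distinct heights. None has time $t$ or $1$, or height $x$.
\item[(G2)] $u^j(\tau_k,Y_k)>u^{j-1}(\tau_k,Y_k)$ for all $j\ge1$ and all $k$.
\item[(G3)] $d^j(\tau_k,Y_k,x')\ne0$ whenever $x'<Y_k$ and $x'$ is $x$ or the height of another point.
\end{itemize}
The first is clear. For (G2), note that $\{(s,y):\mu((s,1]\times(y,\infty))=0\}$ is an increasing set. Its interior is covered by countably many $\mu$-null quadrants and its boundary is Lebesgue null, so \eqref{strict} applies at every point of $N$. For (G3), given $s$ and $x'$ at most one $y>x'$ has $d^j(s,y,x')=0$, and the intensities $\mu$ of points and $\mu\otimes\mu$ of pairs have densities.

A limit of discrete rules may use additional information, stop several times at one instant, and receive less than $\Y$. The next result allows for all of this.

\begin{proposition}[Uniqueness of the optimal rule]\label{unique}
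Let $t<1$ and $x\ge c$. Let $(\G_s)_{t\le s\le 1}$ be a right-continuous filtration to which the restriction of $N$ to $(t,1]$ is adapted, and such that the points after $s$ are independent of $\G_s$. Let $t\le\theta_1\le\dots\le\theta_m\le1$ be stopping times. Let $\eta_\ell$ be $\G_{\theta_\ell}$-measurable, with
\begin{equation}\label{admissible}
c\le\eta_\ell\le\Y_{\theta_\ell},\qquad
\eta_\ell\ge x\vee\eta_1\vee\dots\vee\eta_{\ell-1}\ \text{ on }\{\theta_\ell<1\}.
\end{equation}
Then $E[x\vee\max_\ell\eta_\ell]\le u^m(t,x)$. If equality holds, then $(\theta_\ell,\eta_\ell)=(T^*_\ell,\Y_{T^*_\ell})$ a.s.\ for every $\ell$.
\end{proposition}

\begin{proof}
Put $\theta_0=t$, $y_\ell=\Y_{\theta_\ell}$, $x_0=x$, $x_\ell=x_{\ell-1}\vee y_\ell$, and $d_\ell(s,y)=d^{m-\ell+1}(s,y,x_{\ell-1})$. First let $x>c$. With $j=m-\ell+1$, equation \eqref{poisson} and the compensation formula give
\[
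E[u^j(\theta_{\ell-1},x_{\ell-1})-u^j(\theta_\ell,x_{\ell-1})]
=E\sum_{\theta_{\ell-1}<\tau_k\le\theta_\ell}d_\ell(\tau_k,Y_k)^+.
\]
Also $u^j(\theta_\ell,x_{\ell-1})-u^{j-1}(\theta_\ell,x_\ell)=-d_\ell(\theta_\ell,y_\ell)$, and $d_\ell(\theta_\ell,y_\ell)\le0$ unless $\theta_\ell$ is the time of a point strictly after $\theta_{\ell-1}$. Summing over $\ell$, we obtain
\begin{equation}\label{loss}
u^m(t,x)-Ex_m=\sum_{\ell=1}^mE\Bigl[\sum_{\theta_{\ell-1}<\tau_k<\theta_\ell}
d_\ell(\tau_k,Y_k)^++d_\ell(\theta_\ell,y_\ell)^-\Bigr].
\end{equation}
This identity does not involve the $\eta_\ell$. It shows that $Ex_m\le u^m(t,x)$ for $x>c$, and letting $x\downarrow c$ gives the same for $x=c$. The inequality follows.

Suppose equality holds. Then a.s.\ $x\vee\max_\ell\eta_\ell=x_m$, and for each $\ell$
\begin{equation}\label{signs}
d_\ell(\tau_k,Y_k)\le0\ \text{ if }\theta_{\ell-1}<\tau_k<\theta_\ell,
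\qquad d_\ell(\theta_\ell,y_\ell)\ge0\ \text{ if }\theta_\ell<1.
\end{equation}
For $x=c$ this follows from Fatou's lemma: apply \eqref{loss} with guarantee $x'\downarrow c$, when its left side is at most $u^m(t,x')-u^m(t,c)\to0$. Moreover,
\begin{equation}\label{different}
y_\ell\ne x_{\ell-1}\quad\text{on }\{\theta_\ell<1\}.
\end{equation}
Otherwise \eqref{signs} would give $u^{j-1}(\theta_\ell,y_\ell)\ge u^j(\theta_\ell,y_\ell)$. This contradicts (G2) if $y_\ell>c$, and \eqref{strict} if $y_\ell=c$.

Assume the assertion for the indices below $\ell$. On $\{\theta_\ell=1\}$, \eqref{signs} gives $T^*_\ell=1$, and $\eta_\ell=y_\ell=c$. On $\{\theta_\ell<1\}$ we have $y_\ell\ge\eta_\ell\ge x_{\ell-1}$, hence $y_\ell>x_{\ell-1}$ by \eqref{different}. Thus $(\theta_\ell,y_\ell)$ is a point after $\theta_{\ell-1}$, and \eqref{signs} and (G3) give $\theta_\ell=T^*_\ell$. If $\ell<m$, then \eqref{different} for $\ell+1$ also gives $\theta_{\ell+1}>\theta_\ell$.

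If $P(\eta_\ell<y_\ell)>0$, choose $q>c$ such that the event $\{\eta_\ell<q<y_\ell\}\in\G_{\theta_\ell}$ has positive probability. By the strong Markov property, with positive probability it occurs and no point after $\theta_\ell$ exceeds $q$. Then $x\vee\max_i\eta_i\le q<x_m$, a contradiction. This completes the induction.
\end{proof}

\section{Characterization of the Poisson approximation}

Write $M_n(s,t]=c\vee\max_{sn<i\le tn}X^n_i$. We need three conditions, of which the first is that of FR.
\begin{itemize}
\item[(A)] \emph{Asymptotic independence.} For $0\le s<t\le1$ and $y>c$,
\[
P(M_n(s,t]\le y\mid\Ft s)\stackrel P\to P(M(s,t]\le y).
\]
\item[(U$_*$)] \emph{Integrability of stopped values.} The variables $(X^n_T)^+$, for all $n$ and all stopping times $1\le T\le n$, are uniformly integrable.
\item[(T)] \emph{Adapted thinning.} There are random sets $J_n\subset\{1,\dots,n\}$ with $\{i\in J_n\}\in\F^n_i$ such that $\sum_{i\in J_n}\delta_{(i/n,X_i^n)}\stackrel d\to N$ on $[0,1]\times(c,\infty]$.
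\end{itemize}
Under (U$_*$) the positive parts of the rewards of all $m$-rules are uniformly integrable, because $R\le x^++\sum_\ell X_{T_\ell}^+$. For the guarantee $x=c=-\infty$ and a given $t<1$ there is one more condition.
\begin{itemize}
\item[(L$^m_*$)] There are stopping times $tn<T^n\le n$ such that $(T^n/n,X_{T^n})\stackrel d\to(T^*_1,\Y_{T^*_1})$, where $T_1^*=T_1^{*m}(t,c)$, and the negative parts of $W^{m-1}_{T^n}(X_{T^n})$ are uniformly integrable for large $n$.
\end{itemize}

\begin{theorem}[Necessary and sufficient conditions]\label{main}
\leavevmode
\begin{itemize}
\item[(a)] Conditions {\rm(A)}, {\rm(U$_*$)} and {\rm(T)} hold if and only if
\begin{equation}\label{curves}
u^m_n(t,x)\stackrel{L^1}\longrightarrow u^m(t,x)
\qquad\text{for all }m\ge1,\ t\in[0,1],\ x>c.
\end{equation}
If $c$ is finite, this convergence extends to $x=c$.
\item[(b)] Assume only {\rm(A)} and {\rm(U$_*$)}, and let $t<1$, $x\ge c$. Then
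\begin{equation}\label{upper}
E(u^m_n(t,x)-u^m(t,x))^+\to0.
\end{equation}
Every sequence of proper $m$-rules $(T^n_\ell)$ after $\lfloor tn\rfloor$ whose expected rewards tend to $u^m(t,x)$ satisfies
\begin{equation}\label{times}
\bigl((T^n_\ell/n)\wedge1,\ X^n_{T^n_\ell}\vee c\bigr)_{\ell\le m}
\stackrel d\to(T^*_\ell,\Y_{T^*_\ell})_{\ell\le m}.
\end{equation}
In particular, the optimal rules converge whenever $Eu_n^m(t,x)\to u^m(t,x)$.
\item[(c)] Let $c=-\infty$ and $t<1$, and assume \eqref{curves}. Then $u^m_n(t,c)\to u^m(t,c)$ in $L^1$ if and only if {\rm(L$^m_*$)} holds.
\end{itemize}
\end{theorem}

\begin{proof}
We begin with (b), which is used in the other parts.

(b) Let $\mathbf M_n$ be the family of all $M_n(p,q]$ with $p<q$ in $\{t\}\cup(\mathbb Q\cap[t,1])$, regarded as an element of a countable power of $[c,\infty]$. Successive conditioning in (A) shows that $\mathbf M_n$ converges in distribution to the corresponding family $\mathbf M$ for $N$. It also shows that the coordinates with $p\ge s$ are asymptotically independent of $\Ft s$.

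Take any sequence of proper rules, with rewards $R_n$, and denote the left side of \eqref{times} by $(\theta^n,\eta^n)$. By compactness, every subsequence has a further subsequence along which
\[
(\mathbf M_n,\theta^n,\eta^n)\stackrel d\to(\mathbf M,\theta,\eta).
\]
The family $\mathbf M$ determines $N$ on $(t,1]$, since $\Y_s$ is the infimum of $M(p,q]$ over the intervals $[p,q]$ that are neighbourhoods of $s$ in $[t,1]$. The event that $[p,q]$ is such a neighbourhood of $\theta_\ell$ and $\eta_\ell>M(p,q]$ is open, and it has probability zero for each $n$. The same is true of
$\{\theta_\ell<1,\ \eta_\ell<x\vee\eta_1\vee\dots\vee\eta_{\ell-1}\}$.
Hence \eqref{admissible} holds.

For rational $s\in(t,1)$, let $\G^0_s$ be generated by the $M(p,q]$ with $q\le s$, and by the variables $f(\theta_\ell,\eta_\ell)$, where $f$ is continuous and vanishes when its first argument is at least $s$. Their counterparts for finite $n$ are $\Ft s$-measurable. Therefore $\G_s^0$ is independent of the points of $N$ after $s$. Put $\G_s=\bigcap_{s'>s}\G^0_{s'}$ for $s<1$, and let $\G_1$ be generated by all the variables. Proposition \ref{unique} applies to this filtration. Along the subsequence, (U$_*$) and Fatou's lemma give
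\[
\limsup ER_n\le E[x\vee\max\nolimits_\ell\eta_\ell]\le u^m(t,x).
\]
If $ER_n\to u^m(t,x)$, equality holds, so $(\theta,\eta)=(T^*,\Y_{T^*})$. This proves \eqref{times}, jointly with the convergence of $\mathbf M_n$.

Suppose \eqref{upper} fails. By uniform integrability, for some $\varepsilon>0$ the events $\{u^m_n(t,x)>u^m(t,x)+\varepsilon\}\in\Ft t$ have probability at least $\varepsilon$ along a subsequence. Conditioning on them preserves (U$_*$), and (A) for $s\ge t$. The optimal rules then contradict the last display.

(a) \emph{Sufficiency.} With $\ell$ stops left and current guarantee $x'$, stop at $i$ if
\begin{equation}\label{plug}
i\in J_n\quad\text{and}\quad d^\ell(i/n,X_i,x')>0.
\end{equation}
Only points above $x>c$ can be accepted. By (G1), (G3) and the continuity of $d^\ell$, the reward of this rule is an a.s.\ continuous function of the point process. So (T) and Fatou's lemma give $\liminf Eu^m_n(t,x)\ge u^m(t,x)$. Together with \eqref{upper}, this proves \eqref{curves}, and shows that \eqref{plug} is asymptotically optimal. The Lipschitz property extends \eqref{curves} to a finite $c$.

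\emph{Necessity of {\rm(U$_*$)}.} For $b>c$,
\[
\sup_TE(X_T-b)^+=Eu^1_n(0,b)-b\longrightarrow u^1(0,b)-b\le\int(y-b)^+\,d\mu,
\]
and the right side tends to zero as $b\to\infty$.

\emph{Necessity of {\rm(A)}.} Let $c<x<x'$ and $V=x'\vee M_n(t,1]-x\vee M_n(t,1]$. We claim that
\begin{equation}\label{sandwich}
u^m_n(t,x')-u^{2m}_n(t,x)-\frac{x'-x}m
\le E[V\mid\Ft t]\le u^m_n(t,x')-u^m_n(t,x).
\end{equation}
Raising the guarantee from $x$ to $x'$ increases the reward of any rule by at least $V$, which gives the second inequality. For the first, take the optimal $m$-rule for $x'$, with reward $R'$, and add stops at the first passages above the levels $x+j(x'-x)/m$, $1\le j\le m$. If $R'>x'$, the new rule earns at least $R'$ with guarantee $x$. In all cases it earns at least
\[
(x\vee M_n(t,1])\wedge x'-(x'-x)/m=x'-V-(x'-x)/m.
\]
This proves \eqref{sandwich}. Letting $n\to\infty$ and then $m\to\infty$, we get
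\[
\int_x^{x'}P(M_n(t,1]\le y\mid\Ft t)\,dy\stackrel P\to
u^\infty(t,x')-u^\infty(t,x)=\int_x^{x'}P(M(t,1]\le y)\,dy.
\]
The integrands are monotone and the last one is continuous. Hence (A) holds for intervals ending at $1$. For $s<t<1$, conditioning first on $\Ft t$ now gives
\[
P(M_n(s,1]\le y\mid\Ft s)=P(M(t,1]\le y)\,P(M_n(s,t]\le y\mid\Ft s)+o_P(1).
\]
Division by $P(M(t,1]\le y)>0$ proves (A).

\emph{Necessity of {\rm(T)}.} Fix $x>c$, $m$ and $k$. For $0\le j<k$, take the first stop of the optimal $m$-rule after $\lfloor jn/k\rfloor$ with guarantee $x$, and keep it if it is at most $(j+1)n/k$. This is an adapted thinning. Part (b) applies to each of these $k$ rules. They converge jointly, since in any joint subsequential limit each of them is the function of $\mathbf M$ identified above.

The thinned process therefore converges to the process $N^{x,m,k}$ that keeps, in each interval $(j/k,(j+1)/k]$, the first point $(s,y)$ of $N$ with $d^m(s,y,x)>0$. For $y>x$,
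\[
d^m(s,y,x)\to u^\infty(s,y)-u^\infty(s,x)>0\qquad(m\to\infty).
\]
Thus $N^{x,m,k}\to N$ a.s.\ when we let $k\to\infty$, then $m\to\infty$, then $x\downarrow c$. A diagonal sequence gives (T).

(c) Suppose $u^m_n(t,c)\to u^m(t,c)$ in $L^1$. By (b), the optimal rewards $R_n$ converge in distribution to the optimal reward for $N$. Their means converge and their positive parts are uniformly integrable, so their negative parts are uniformly integrable for large $n$. The first optimal stop $T^n$ is at most $n$, and $W^{m-1}_{T^n}(X_{T^n})=E[R_n\mid\F_{T^n}]$. This gives (L$_*^m$).

Conversely, assume (L$_*^m$). By (S), $\Y_{T_1^*}$ is a.s.\ finite, so $(X_{T^n})$ is tight. For $s_n=\lceil kT^n/n\rceil/k$ we have
\[
W^{m-1}_{T^n}(X_{T^n})\ge E[u^{m-1}_n(s_n,X_{T^n})\mid\F_{T^n}].
\]
By the Lipschitz property, the supremum of $|u_n^{m-1}(j/k,x)-u^{m-1}(j/k,x)|$ over $j\le k$ and $x$ in a compact interval tends to zero in $L^1$. Letting $n\to\infty$ and then $k\to\infty$ gives
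\[
\bigl(u^{m-1}(T^n/n,X_{T^n})-W^{m-1}_{T^n}(X_{T^n})\bigr)^+\stackrel P\to0.
\]
By Fatou's lemma and (L$_*^m$), $\liminf Eu_n^m(t,c)\ge Eu^{m-1}(T_1^*,\Y_{T_1^*})=u^m(t,c)$. Now use \eqref{upper}.
\end{proof}

\begin{remark}
Under the hypotheses of Theorem 5.2 of FR, (T) holds with $J_n=\{1,\dots,n\}$, and (U) implies (U$_*$). For $c=-\infty$, the times in (L$^m$) converge by their Proposition 5.1 and have uniformly integrable stopped values. As $W_i^{m-1}(y)\ge y$, they satisfy (L$_*^m$). So the optimal rules satisfy \eqref{times} \emph{for dependent sequences}, which settles the point left open in Remark 5.3 of FR. The same limit holds for the times $T^n_\ell\wedge(n-m+\ell)$, because (A) implies $X^n_{n-i}\vee c\to c$ in probability for fixed $i$.
\end{remark}

\section{Sharp bounds for the $m$-stopping curves}

Condition (A) describes the maxima of the clusters but not their shape. By \eqref{upper}, $u^m$ is the largest limit compatible with (A) and (U$_*$). We now find the smallest.

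Fix $m$ and $a>c$. A \emph{profile} is a family $w=(w^0,\dots,w^m)$ of functions on $[a,\infty)$ such that $w^0(x)=x$ and each $w^\ell(x)-x$ is bounded. We write $\|\cdot\|$ for the supremum norm over $\ell$ and $x$, and $\iota$ for the profile with $\iota^\ell(x)=x$. For a measure $\pi$ on $(a,\infty)$ define
\[
H(\pi,w)^\ell(x)=\sup\sum_{i=1}^p\pi(y_i,\infty)
\bigl[w^{\ell-i}(y_i)-w^{\ell-i+1}(y_{i-1})\bigr],
\]
where the supremum is over $0\le p\le\ell$ and $x=y_0\le y_1\le\dots\le y_p$. With the norm $|\pi|_a=\int(1+y-a)\,|\pi|(dy)$, comparison of the summands gives
\begin{equation}\label{lip}
\|H(\pi,w)-H(\pi',w')\|\le2m|\pi|_a\|w-w'\|+m(1+2\|w'-\iota\|)\,|\pi-\pi'|_a.
\end{equation}
Put $\mu_s(dy)=g(s,y)\,dy$ on $(a,\infty)$. By (B) and Picard iteration, the equation
\begin{equation}\label{lower}
\underline u(t)=\iota+\int_t^1H(\mu_s,\underline u(s))\,ds
\end{equation}
has a unique continuous solution. By uniqueness, the solutions for different $a$ and $m$ agree where both are defined.

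\begin{theorem}[Range of the limits]\label{range}
\leavevmode
\begin{itemize}
\item[(a)] Under {\rm(A)} and {\rm(U$_*$)}, the distance from $u^m_n(t,x)$ to the interval $[\underline u^m(t,x),u^m(t,x)]$ tends to zero in $L^1$, for all $m$, $t$ and $x>c$.
\item[(b)] For every $\mu$ there is an array satisfying {\rm(A)} and {\rm(U$_*$)} with $u^m_n(t,x)\to\underline u^m(t,x)$ in $L^1$ for all $m$, $t$ and $x>c$. Every point of the interval in {\rm(a)} is the limit of $Eu^m_n(t,x)$ for some array satisfying these two conditions.
\end{itemize}
\end{theorem}

\begin{proof}
Let $t_j=j/k$ and $I_j=(t_{j-1},t_j]$. The law of $M(I_j)$ on $(a,\infty)$ is
\[
\pi_j(dy)=e^{-\mu(I_j\times(y,\infty))}\mu(I_j\times dy).
\]
Define profiles by $w_k=\iota$ and $w_{j-1}=w_j+H(\pi_j,w_j)$. By telescoping,
\begin{equation}\label{levels}
w^\ell_{j-1}(x)=\sup E\,w_j^{\ell-L}(y_L),\qquad L=\#\{1\le i\le p:y_i<M(I_j)\},
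\end{equation}
with the same supremum as in $H$. The errors $e_j=\|w_j-\underline u(t_j)\|$ satisfy
\[
e_{j-1}\le(1+2m|\pi_j|_a)e_j+\int_{I_j}\|H(k\pi_j,\underline u(t_j))-H(\mu_s,\underline u(s))\|\,ds.
\]
Block averages converge in $L^1$, and the exponential factors in $\pi_j$ tend uniformly to one. Hence $\sum_j\int_{I_j}|k\pi_j-\mu_s|_a\,ds\to0$. By \eqref{lip} and the continuity of $\underline u$, it follows that $\max_je_j\to0$ as $k\to\infty$.

(a) Fix $k$ and levels $y_1,\dots,y_p$. In block $I_j$, stop at the first passage above each level. If $L_n$ levels lie below $M_n(I_j)$, this uses at most $L_n$ stops and secures at least $y_{L_n}$. Therefore
\[
u^\ell_n(t_{j-1},x)\ge E[u_n^{\ell-L_n}(t_j,y_{L_n})\mid\Ft{t_{j-1}}].
\]
By (A), the conditional law of $L_n$ converges to the law of $L$. Backward induction with \eqref{levels} gives $E(w^\ell_j(x)-u_n^\ell(t_j,x))^+\to0$. For $t\in I_j$ use $u^m_n(t,x)\ge E[u^m_n(t_j,x)\mid\Ft t]$, and let $k\to\infty$. This is the lower bound, and \eqref{upper} is the upper bound.

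(b) Let $k=\lfloor\sqrt n\rfloor$, so that each block contains at least $k$ indices. Choose grids $c<q_0<\dots<q_k$ with $q_0\to c$, $q_k\to\infty$ and mesh tending to zero. Let the $i$th observation of block $j$ be $q_i$ if $i\le k$ and $q_i<M(I_j)$, and $q_0$ otherwise. Use the natural filtration. The blocks are independent and their maxima approximate the $M(I_j)$, so (A) holds. All observations are at most $q_0\vee M(0,1]$, so (U$_*$) holds.

Within a block the observations climb the grid and then fall back without warning. Once $q_0<a$, a proper rule in a block thus amounts to a list of grid levels, of which it obtains those below $M(I_j)$. Backward induction and \eqref{levels} give $u_n^\ell(t_j,x)\le w_j^\ell(x)$. Since $Eu_n^m(t,x)$ is nonincreasing in $t$, we get $\limsup Eu_n^m(t,x)\le\underline u^m(t,x)$, and (a) gives convergence in $L^1$.

The array that shows $q_0\vee M(I_j)$ once in each block, and $q_0$ otherwise, satisfies (A), (U$_*$) and (T). Choosing between the two arrays by an independent $\F_0$-measurable coin gives every convex combination of $\underline u^m$ and $u^m$ as a limit of the expected values.
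\end{proof}

For $m=1$, \eqref{lower} reads $-\partial_t\underline u^1=\sup_y(y-\underline u^1)\mu_t(y,\infty)$. This is the dynamic pricing equation for one item; see Gallego and van Ryzin (1994). For $c=0$ and $\mu_t(y,\infty)=y^{-\alpha}$, $\alpha>1$, it gives $\underline u^1(t,0+)=(1-1/\alpha)u^1(t,0)$.

\section{Approximation of $m$-stopping problems with cluster limits}

To identify the limit when (T) fails, we must specify what is known about a cluster while it is in progress. Let $\mathbb S$ be a Polish space with continuous maps $\tau:\mathbb S\to[0,1]$ (time) and $h:\mathbb S\to[c,\infty]$ (height). Suppose that there are adapted \emph{marks} $Z_i=Z^n_i\in\mathbb S$ with
\[
\tau(Z_i)=i/n,\qquad h(Z_i)=X_i\vee c.
\]
The limit is described by a pair $(\nu,K)$. The measure $\nu$ on $\{h>c\}$ is the intensity of all marked points, and we require $\nu(\tau=t)=0$ for each $t$. The Markov kernel $K$ describes one step inside a cluster. It maps $C_b(\mathbb S)$ into itself and leaves $\tau$ unchanged. Let $(\zeta_j)_{j\ge0}$ be the chain with kernel $K$, started at $z$ under $P_z$. We use the following conditions.
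\begin{itemize}
\item[(B$'$)] \emph{Boundedness.} $\int(h-a)^+d\nu<\infty$ for all $a>c$, and $E_z\sup_jh(\zeta_j)^+<\infty$ for $\nu$-a.e.\ $z$.
\item[(I)] \emph{Conditional intensity.} If $t<1$ and $f\in C_b(\mathbb S)$ vanishes on $\{h\le a\}$ for some $a>c$, then
\[
E\Bigl[\sum_{i>tn}f(Z_i)\Bigm|\Ft t\Bigr]\stackrel{L^1}\longrightarrow\int_{\tau>t}f\,d\nu.
\]
\item[(M)] \emph{Transitions in a cluster.} For $a>c$, $j\ge0$ and $f\in C_b(\mathbb S)$,
\[
\sum_{i<n-j}E\bigl[\,\bigl|E[f(Z_{i+j+1})\mid\F_{i+j}]-Kf(Z_{i+j})\bigr|;\ X_i>a\bigr]\to0.
\]
\item[(AC)] \emph{Duration of clusters.} For $a>c$,
\[
\lim_{r\to\infty}\limsup_{n\to\infty}\sum_i
P(X_i>a,\ X_{i+j}>a\text{ for some }r<j\le n/r)=0.
\]
\end{itemize}
Here $K$ plays the role of the tail chain of Smith (1992), and (AC) is a form of the anticlustering condition of Davis and Hsing (1995).

Fix $m$ and $a>c$, and consider profiles for which $w^\ell(x)-x$ is continuous and vanishes at infinity. Define $C_r=C_r[w]$ by $C^\ell_0(z,x)=w^\ell(x)$, $C^0_r(z,x)=x$ and
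\begin{equation}\label{inner}
C^\ell_{r+1}(z,x)=\int C^{\ell-1}_r(z',x\vee h(z'))\vee C^\ell_r(z',x)\,K(z,dz').
\end{equation}
This is the value of selecting at most $\ell$ of $\zeta_1,\dots,\zeta_r$, when ending with $\ell'$ unused stops and guarantee $x'$ pays $w^{\ell'}(x')$. As $r\to\infty$ it increases to a limit $C[w]$, which is finite $\nu$-a.e.\ by (B$'$). Both $C_r[w]$ and $C[w]$ are 1-Lipschitz in $w$, and they inherit the modulus of continuity of $w$ in $x$. For $\ell\ge1$ put
\begin{align*}
\Gamma^\ell[w](z,x)&=C^{\ell-1}[w](z,x\vee h(z))-C^\ell[w](z,x),\\
D^\ell[w](z,x)&=\Gamma^\ell[w](z,x)^+\wedge(h(z)-x)^+.
\end{align*}
Then $\|D[w](z)\|\le(h(z)-a)^+$, and $D[\cdot](z)$ is Lipschitz with constant $2\cdot1\{h(z)>a\}$. By Picard iteration there is a unique continuous curve of profiles $v(t)$ such that
\begin{equation}\label{clustereq}
v^\ell(t,x)=x+\int_{\tau>t}D^\ell[v(\tau(z))](z,x)\,\nu(dz),\qquad1\le\ell\le m.
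\end{equation}
Again the solutions for different $a$ and $m$ are consistent.

The system is triangular: given $v^1,\dots,v^{\ell-1}$, it is a scalar first order equation for $v^\ell(\cdot,x)$. By the theorem below, $v$ is nondecreasing in $\ell$ and 1-Lipschitz in $x$. So is $C[v(t)]$, and hence $D=\Gamma^+$ along the solution. If $K$ jumps at once to height $c$, then $C[v(t)]=v(t)$, and \eqref{clustereq} reduces to \eqref{poisson}.

\begin{theorem}[Approximation with cluster limits]\label{cluster}
Assume {\rm(U$_*$)}, {\rm(B$'$)}, {\rm(I)}, {\rm(M)} and {\rm(AC)}.
\begin{itemize}
\item[(a)] $u^m_n(t,x)\to v^m(t,x)$ in $L^1$ for all $m$, $t$ and $x>c$. If $c$ is finite, this also holds for $x=c$, with $v^m(t,c)=v^m(t,c+)$.
\end{itemize}
Suppose also that $h$ and $\Gamma^\ell(z,x'):=\Gamma^\ell[v(\tau(z))](z,x')$ are finite and continuous. Fix $x>c$ and consider proper $m$-rules after $0$. Call $i$ a decision time if $\ell\ge1$ stops are left and $X_i$ exceeds the current guarantee $x'$, and then write $\Gamma_i=\Gamma^\ell(Z_i,x')$.
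\begin{itemize}
\item[(b)] A sequence of rules is asymptotically optimal if and only if, for every $\varepsilon>0$, the probability that at some decision time it stops with $\Gamma_i<-\varepsilon$ or continues with $\Gamma_i>\varepsilon$ tends to zero. In particular, the rule $\hat T^n$ that stops at the decision times with $\Gamma_i>0$ is asymptotically optimal.
\item[(c)] Suppose that $\sum_i\delta_{Z_i}$ converges in distribution to a point process $\sum_k\delta_{z_k}$, on sets $\{h>a\}$ with $a$ arbitrarily close to $c$. Suppose that a.s.\ $\Gamma^m(z_k,x)\ne0$ if $h(z_k)\ge x$, and $\Gamma^\ell(z_k,h(z_j))\ne0$ if $1\le\ell<m$, $j\ne k$ and $h(z_k)\ge h(z_j)\ge x$. Then the optimal rule, and any asymptotically optimal proper rule, equals $\hat T^n$ with probability tending to one.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $a\in(c,x)$ with $\nu(h=a)=0$. Approximation from above and below extends (I) to the functions $f\,1\{h>a\}$, $f\in C_b(\mathbb S)$. Call $i$ an exceedance if $X_i>a$. Let $\sum'$ denote a sum over exceedances, and let $\xi_n$ be their number. For an integer $r$, divide the indices into the blocks $(j-1)/r<i/n\le j/r$, and let $j(i)$ be the block of $i$. Let $L_i$ be the event that some $i+q$ with $r<q\le n/r$ is an exceedance.

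Each block contains at most $r+1$ exceedances for which $L_i$ fails. Thus $\xi_n\le r(r+1)+\sum'1_{L_i}$, and (AC) shows that $(\xi_n)$ is uniformly integrable.

In Steps 1 and 2 we assume $h\le b$ for some real $b>a$. All the value functions then equal their argument on $[b,\infty)$, so that norms are suprema over the compact interval $[a,b]$.

\emph{Step 1: the value at an exceedance.} Put $c_q(z)=C_q[v(\tau(z))](z,\cdot)$. Since $K$ preserves $\tau$, we have $c_{q+1}=Kf_q$, where $f_q^0(z,y)=y$ and
\[
f_q^\ell(z,y)=c_q^{\ell-1}(z,y\vee h(z))\vee c_q^\ell(z,y).
\]
By induction these functions are bounded and continuous in $z$. They are equicontinuous in $y$, uniformly in $z$.

Let $\delta_j=\|u_n(j/r)-v(j/r)\|$; these variables are uniformly bounded. Let $\omega$ be the modulus of continuity of $t\mapsto v(t)$. Suppose that $i$ and $i+r$ both lie in block $j$. By dynamic programming, $W_i$ is the value of selecting from the rest of that block with terminal profile $u_n(j/r)$. Let $\widetilde W_i$ be the value of selecting only from $i+1,\dots,i+r$ with terminal profile $v((i+r)/n)=c_0(Z_{i+r})$. Omitting the stops after $i+r$ costs nothing outside $L_i$, and at most $b-a$ on $L_i$. Changing the terminal profile afterwards gives
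\[
\|W_i-\widetilde W_i\|\le(b-a)P(L_i\mid\F_i)+E[\delta_j\mid\F_i]+\omega(1/r).
\]
Comparing the backward recursion for $\widetilde W_i$ with \eqref{inner}, one step at a time, gives
\[
\|\widetilde W_i-c_r(Z_i)\|\le\sum_{q=0}^{r-1}
E\Bigl[\bigl\|E[f_{r-q-1}(Z_{i+q+1})\mid\F_{i+q}]-Kf_{r-q-1}(Z_{i+q})\bigr\|\Bigm|\F_i\Bigr].
\]
By (M) and equicontinuity, the sum of the right side over these exceedances tends to zero in $L^1$. The expected number of exceedances among the last $r$ indices of the blocks also tends to zero, by (I) and $\nu(\tau=j/r)=0$. Using (AC), we conclude that
\begin{equation}\label{local}
\lim_{r\to\infty}\limsup_{n\to\infty}E\beta_{n,r}=0,\qquad
\beta_{n,r}:=\sideset{}{'}\sum_i\bigl(\|W_i-c_r(Z_i)\|-E[\delta_{j(i)}\mid\F_i]\bigr)^+.
\end{equation}

\emph{Step 2: convergence of the curves.} Write $D(z)=D[v(\tau(z))](z,\cdot)$, and form $D_r(z)$ in the same way from $c_r(z)$. Since $\Delta_i^\ell(y)\le(X_i-y)^+$, we have for all $\ell$ and $y\ge a$
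\[
|\Delta^\ell_i(y)^+-D^\ell_r(Z_i,y)|\le2\|W_i-c_r(Z_i)\|\,1\{X_i>a\}.
\]
Let $\xi_{n,j}$ count the exceedances in block $j$ after $tn$. From \eqref{sum} and \eqref{clustereq},
\begin{align*}
\|u_n(t)-v(t)\|\le{}&2\sum_jE[\xi_{n,j}\delta_j\mid\Ft t]+2E[\beta_{n,r}\mid\Ft t]\\
&+\Bigl\|E\Bigl[\sum_{i>tn}D_r(Z_i)\Bigm|\Ft t\Bigr]-\int_{\tau>t}D_r\,d\nu\Bigr\|
+\int\|D_r-D\|\,d\nu.
\end{align*}
The third term tends to zero in $L^1$ as $n\to\infty$, by (I) and equicontinuity. The fourth tends to zero as $r\to\infty$, by equicontinuity and dominated convergence.

Let $e(s)$ be the least constant $e\ge0$ such that $(\|u_n(s)-v(s)\|-e)^+\to0$ in probability, and put $\bar e(t)=\sup_{s\ge t}e(s)<\infty$. As $(\xi_n)$ is uniformly integrable, $\xi_n(\delta_j-e(j/r))^+\to0$ in $L^1$. By (I), the first term is therefore at most $2\int_{\tau>t,\,h>a}\bar e(\tau)\,d\nu$, up to a term that vanishes in $L^1$. This bound does not depend on $r$. Letting $n\to\infty$ and then $r\to\infty$, we obtain from \eqref{local} that $e(t)$ obeys the same bound. The bound is nonincreasing in $t$, so
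\[
\bar e(t)\le2\int_{\tau>t,\,h>a}\bar e(\tau)\,d\nu.
\]
The image under $\tau$ of $\nu$ on $\{h>a\}$ is finite and has no atoms. Gronwall's lemma gives $\bar e=0$. This proves (a) for bounded $h$, and \eqref{local} now gives
\begin{equation}\label{local2}
\lim_{r\to\infty}\limsup_{n\to\infty}E\sideset{}{'}\sum_i\|W_i-c_r(Z_i)\|=0.
\end{equation}

\emph{Step 3: removal of the bound.} Let a superscript $(b)$ refer to $X_i\wedge b$ and $h\wedge b$, which again satisfy the hypotheses. Truncation reduces the reward of a rule by at most $\sum_\ell(X_{T_\ell}-b)^+$. Hence
\begin{equation}\label{truncate}
\|W_i-W_i^{(b)}\|\le m(W^1_i(b)-b).
\end{equation}
The right side is a nonnegative supermartingale. By (U$_*$), its initial mean tends to zero as $b\to\infty$, uniformly in $n$.

By Step 2, $v^{(b)}$ is 1-Lipschitz in the guarantee. For a profile with this property, truncation changes $C$ by at most $\rho_b(z)=E_z\sup_{j\ge0}(h(\zeta_j)-b)^+$, and $D$ by at most $(h-a)^+\wedge3\rho_b$. Gronwall's lemma and (B$'$) give
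\[
\sup_t\|v^{(b)}(t)-v(t)\|\le e^{2\nu(h>a)}\int\bigl((h-a)^+\wedge3\rho_b\bigr)\,d\nu\to0.
\]
Together with \eqref{truncate}, this proves (a) for $x>c$. The Lipschitz property covers a finite $c$.

\emph{Step 4: the stopping rules.} We first show that
\begin{equation}\label{decisions}
\sup\{|\Delta^\ell_i(x')-\Gamma^\ell(Z_i,x')|:\ i\le n,\ \ell\le m,\ x\le x'<X_i\}\stackrel P\to0.
\end{equation}
By (U$_*$), applied to first passage times, it suffices to work on $\{\max_iX_i\le b'\}$ for a fixed $b'$. For $b>b'$, let $\Gamma_{r,b}$ be formed like $\Gamma$ from the function $c_r$ of the truncated model. In the iterated limit $n\to\infty$, $r\to\infty$, $b\to\infty$, statement \eqref{decisions} holds with $\Gamma_{r,b}$ in place of $\Gamma$. This follows from \eqref{local2}, \eqref{truncate} and the maximal inequality for supermartingales. Next, the function
\[
\psi_{r,b}(z)=1\wedge\sup_{\ell\le m,\ a\le x'\le b'}|\Gamma^\ell_{r,b}(z,x')-\Gamma^\ell(z,x')|
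\]
is continuous. By Step 3 it tends to zero $\nu$-a.e.\ as $r\to\infty$ and then $b\to\infty$. By (I), $E\sum'\psi_{r,b}(Z_i)\to\int_{h>a}\psi_{r,b}\,d\nu$. This proves \eqref{decisions}.

A proper rule can err only at decision times. By \eqref{decisions}, the condition in (b) is thus equivalent to the following: for every $\varepsilon>0$, the probability of an error with $|\Delta_i|>\varepsilon$ tends to zero. By \eqref{regret} this is necessary for asymptotic optimality. Suppose it holds, and modify the rule by acting optimally from the time of its first such error onwards. By \eqref{regret} the modified rule loses at most $\varepsilon E\xi_n$, and $E\xi_n$ is bounded. By (U$_*$), the expected rewards of the two rules differ by $o(1)$. This proves (b).

In (c), only finitely many points of the limit have height at least $x$. By continuity and the absence of ties, the smallest $|\Gamma_i|$ that any proper rule can meet at a decision time is bounded away from zero in probability. Now apply (b).
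\end{proof}

\begin{remark}
(i) If $\Gamma$ is not continuous, the first half of Step 4 and a diagonal argument give \eqref{decisions} with suitable truncations $\Gamma_{r_n,b_n}$ in place of $\Gamma$. Part (b) then holds with these functions.

(ii) Condition (M) does not require the observations to be Markov. It can always be met by using iterated conditional laws, as in Hoover and Keisler (1984). Put $X_i=c$ and $\F_i=\F_n$ for $i>n$, and define
\[
z_i^0=X_i\vee c,\qquad z_i^{k+1}=\bigl(z_i^0,\mathcal L(z^k_{i+1}\mid\F_i)\bigr).
\]
These variables take values in the compact spaces $\mathbb S_0=[c,\infty]$ and $\mathbb S_{k+1}=\mathbb S_0\times\mathcal P(\mathbb S_k)$. The sequence $z_i=(z_i^k)_k$ lies in their projective limit, and $\mathcal L(z_{i+1}\mid\F_i)$ is a fixed continuous function of $z_i$. So (M) holds for $Z_i=(i/n,z_i)$. Conditions (I) and (B$'$) must of course be checked for the marks chosen.
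\end{remark}

\section{Optimal $m$-stopping of stochastic recurrence equations}

Let $(U_i)_{i\ge0}$ be a nonnegative stationary solution of
\[
U_i=A_iU_{i-1}+B_i,
\]
where the pairs $(A_i,B_i)\in[0,\infty)^2$ are i.i.d.\ and independent of $U_0$. Assume that $\varrho=EA_1<1$ and that $P(U_0>y)$ is regularly varying with index $-\alpha<-1$. By Kesten (1973) and Goldie (1991), this includes squared ARCH(1) processes with Gaussian innovations and finite mean. Choose $a_n$ with $nP(U_0>a_n)\to1$, and put $X^n_i=U_i/a_n$, $\F_i=\sigma(U_0,\dots,U_i)$ and $c=0$. Define
\[
Q=\sup_{j\ge1}A_1\cdots A_j,\qquad
\vartheta=E(1-Q^\alpha)^+,\qquad
\kappa=E[1\vee Q]\le\frac1{1-\varrho}.
\]

\begin{theorem}[Stochastic recurrence equations]
\leavevmode
\begin{itemize}
\item[(a)] Parts {\rm(a)} and {\rm(b)} of Theorem \ref{cluster} apply for all $m$, with $Z_i=(i/n,X_i)\in[0,1]\times[0,\infty)$,
\[
\nu(dt,dy)=\alpha y^{-\alpha-1}dt\,dy,\qquad Kf(t,y)=Ef(t,A_1y).
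\]
Moreover, $v^m(t,0)=v^m(0,0)(1-t)^{1/\alpha}$.
\item[(b)] For $x\ge0$,
\[
v^1(t,x)=\Bigl(x^\alpha+\frac{\alpha\vartheta}{(\alpha-1)\kappa^\alpha}(1-t)\Bigr)^{1/\alpha}.
\]
In particular,
\[
\frac1{a_n}\sup_{1\le T\le n}EU_T\to\frac1\kappa\Bigl(\frac{\alpha\vartheta}{\alpha-1}\Bigr)^{1/\alpha}.
\]
For a guarantee $x>0$, it is asymptotically optimal to stop at the first $i$ with $X_i>\kappa v^1(i/n,x)$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Condition (B$'$) holds because $\alpha>1$ and $\kappa<\infty$. Karamata's theorem gives $nE(X_1-b)^+\to b^{1-\alpha}/(\alpha-1)$, which implies (U$_*$).

Let $f$ be bounded and $L$-Lipschitz in $y$. Restarting the recursion at time $i$ from an independent copy of $U_0$ shows that
\begin{equation}\label{coupling}
|E[f(Z_{i+j})\mid\F_i]-Ef(Z_{i+j})|\le L\varrho^j(U_i+EU_0)/a_n.
\end{equation}
Summing over $j$ and using regular variation proves (I) for Lipschitz $f$. Approximation from above and below gives (I) in general. Now choose $f$ with $1\{y>a\}\le f\le1\{y>a/2\}$. By \eqref{coupling}, the sum in (AC) is at most
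\[
\frac{n^2}rP(X_1>a)P(X_1>a/2)+\frac{L\varrho^r}{1-\varrho}\,nE[X_1+EX_1;\ X_1>a].
\]
This is $O(1/r+\varrho^r)$, uniformly in $n$.

For $f\in C_b$, the difference $E[f(Z_{i+1})\mid\F_i]-Kf(Z_i)$ tends to zero uniformly on $\{X_i\le b\}$, by the uniform continuity of $f$ on compact sets. Since $nP(X_1>b)\to b^{-\alpha}$ and $b$ is arbitrary, (M) follows. The function $C[v(t)]((t,y),x)$ is $\kappa$-Lipschitz in $y$, 1-Lipschitz in $x$ and continuous in $t$, so $\Gamma$ is continuous.

Finally, for $0<\lambda\le1$, a change of variables shows that $\lambda^{-1}v(1-\lambda^\alpha(1-t),\lambda x)$ also solves \eqref{clustereq}. Uniqueness gives the formula for $v^m(t,0)$.

(b) Fix $t$ and $x>0$, and put $w=v^1(t,x)\ge x$ and $\varphi(y)=\bigl(y\vee C^1[v(t)]((t,y),x)\bigr)-w$. From \eqref{inner},
\[
0\le\varphi(y)\le y,\qquad\varphi=(y-w)\vee K\varphi,\qquad(\Gamma^1)^+=\varphi-K\varphi.
\]
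The middle equation is a contraction, with factor $\varrho$, in the norm $\sup_{y>0}|\varphi(y)|/y$. Its solution is given by the formula of Darling, Liggett and Taylor (1972),
\[
\varphi(y)=E\bigl(y(1\vee Q)/\kappa-w\bigr)^+.
\]
To verify this, note that for this function $K\varphi(y)=E(yQ/\kappa-w)^+\le\varphi(y)$, with equality for $y\le\kappa w$. Also $\varphi(y)\ge y-w$ by Jensen's inequality, with equality for $y\ge\kappa w$. Consequently
\[
(\Gamma^1)^+=E\bigl[(y/\kappa-w)^+-(yQ/\kappa-w)^+;\ Q<1\bigr].
\]
The maximal inequality gives $P(Q\ge1)\le\varrho<1$, so this expression is positive exactly when $y>\kappa w$. The assertion on the stopping rule now follows from Theorem \ref{cluster}(b). Since
\[
\int_0^\infty(qy-w)^+\alpha y^{-\alpha-1}\,dy=\frac{q^\alpha w^{1-\alpha}}{\alpha-1},
\]
equation \eqref{clustereq} becomes $-\partial_tv^1=\vartheta\kappa^{-\alpha}(v^1)^{1-\alpha}/(\alpha-1)$ with $v^1(1,x)=x$. Solving it, and letting $x\downarrow0$, completes the proof.
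\end{proof}

In the setting of Kesten's theorem, $\vartheta$ is the extremal index of $(U_i)$; see de Haan, Resnick, Rootz\'en and de Vries (1989). The Poisson process of cluster maxima has $\mu_t(y,\infty)=\vartheta y^{-\alpha}$, and by \eqref{poisson} its one-stop value is $(\alpha\vartheta/(\alpha-1))^{1/\alpha}$. The true limit is smaller by exactly the factor $\kappa$, and $\kappa>1$ if and only if $P(A_1>1)>0$.

\end{document}
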